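\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\frakd}{\mathfrak{d}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}

\title{Hilbert's Tenth Problem is the same problem\\ for all function fields of complex curves}
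\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a complex curve.
We prove that Hilbert's Tenth Problem for $\C(B)$ is equivalent to Hilbert's Tenth Problem for $\C(Z)$,
if transcendental constants are allowed as coefficients.
Both are equivalent to asking for a non-constant solution of a system with constant coefficients.
They are also equivalent to deciding whether a variety over a function field in any number of variables
has a rationally connected subvariety.
Moreover, all the fields $\C(B)$ have the same diophantine sets of constants.
Whether these equivalent problems are decidable remains open.
Over $\C((T))$, our method proves undecidability for the function field of any curve,
using constant coefficients only.
\end{abstract}

\section{Introduction}

Matiyasevich, completing work of Davis, Putnam and Robinson,
proved that no algorithm decides whether a polynomial equation has a solution in $\Z$ (see \cite{Mat}).
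This was the tenth of Hilbert's problems.
The question makes sense for any field $L$, once we fix a computable subfield from which the coefficients are taken.
We call it Hilbert's Tenth Problem (HTP) for $L$.

This paper is about the function fields $\C(B)$ of complex curves.
The answer to HTP is not known for a single one of them, and we do not determine it here.
What we prove is that the answer does not depend on the curve,
and that it does not change if we forbid non-constant coefficients and ask for a non-constant solution instead.
We also identify the geometric question behind all these problems.
Main Theorem~\ref{main1} says this for diophantine sets and Main Theorem~\ref{main2} for algorithms.
In particular, a diophantine model of $\Z$ over one field $\C(B)$ would give a negative answer for all of them
(Corollary~\ref{model}).
Our reductions introduce transcendental constants as coefficients, see Section~\ref{sec-coeff}.

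Much more is known over other constant fields.
Denef proved undecidability for $K(Z)$ with $K$ real (see \cite{Den}).
Kim and Roush did so for $\C(Z_1,Z_2)$ and for $K(Z)$ with $K$ a subfield of a $p$-adic field, $p$ odd
(see \cite{KR1,KR2}).
The passage to non-rational function fields came much later,
in work of Moret-Bailly (see \cite{MB}) and Eisentr\"ager (see \cite{Eis1,Eis2}).
It rests on choosing a cover over which the rank of a given elliptic curve does not grow.
Demeyer treated function fields over valued fields such as $\C((T))$ (see \cite{Dem}),
and Becher, Daans and Dittmann those over a wide class of large fields (see \cite{BDD}).
For $K(Z)$ in positive characteristic, see the recent paper \cite{Feh}.
Definable sets in $\C(Z)$ have been studied by Koll\'ar, by Scanlon and by Dembner and Franklin
(see \cite{Kol08,Sca,DF}).
The version of HTP with constant coefficients goes back to Pheidas and Zahidi,
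who proved its undecidability for polynomial rings (see \cite{PZ}).

Our main tool, Theorem~\ref{test}, plays the role of Moret-Bailly's theorem, but for arbitrary varieties.
Its closest predecessor is the theorem of Graber, Harris, Mazur and Starr (see \cite{GHMS}):
a proper family which has a section over a very general, sufficiently positive curve contains a rationally connected subfamily.
To eliminate the coefficient $Z$, we need this conclusion when the section exists only over a \emph{cover} of the test curve.
The cover has bounded genus, but it may have any degree and may depend on the test curve.
We bound heights by a deformation argument in the style of Clemens and Ein (see \cite{Cle,Ein})
and combine this with the minimal model program.

As an application we return to the fields $\C((T))(B)$ of \cite{Dem}.
We show that they remain undecidable when all coefficients are taken from $\C((T))$
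and a non-constant solution is required (Theorem~\ref{valued}).

\section{Preliminaries}

All fields have characteristic zero.
The letter $B$ denotes a smooth projective geometrically connected curve.

\subsection{Diophantine sets}

A \emph{system} is a finite set of polynomial equations.
Over a field, conjunctions and disjunctions of systems are again systems,
and $P \neq 0$ can be written as $PW = 1$ with a new unknown $W$.

\begin{define}
Let $S \subseteq \C^m$.
We call $S$ \emph{diophantine} over $\C(B)$ if there is a system $\Sigma(A,Y)$ with coefficients in $\C(B)$ such that
$$
	S = \{a \in \C^m \mid \Sigma(a,Y) \text{ has a solution in } \C(B)\}.
$$
We call $S$ \emph{geometrically diophantine} over $\C(B)$ if there is a system $\Sigma(A,U,Y)$ with coefficients in $\C$ such that
$$
	S = \{a \in \C^m \mid \Sigma(a,U,Y) \text{ has a solution in } \C(B) \text{ with } U \notin \C\}.
$$
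Here $A$ and $Y$ are tuples of variables and $U$ is a single variable.
\end{define}

If $B$ has genus $g$, then every solution of $W^2 = 1 + A^{2g+3}$ in $\C(B)$ is constant,
because this curve has genus $g+1$.
So the first notion agrees with the usual one.

If $F'/F$ is a finite extension, a system over $F'$ becomes a system over $F$ after writing everything in a basis.
For the corresponding affine schemes this is \emph{Weil restriction}.

\subsection{Rationally connected varieties}

We call a variety over a field $F$ \emph{rationally connected} if it is geometrically integral
and a smooth projective model of it over $\bar F$ is rationally connected.
A finitely generated extension $E/F$ is \emph{rationally connected} if it is the function field of such a variety.
It is \emph{non-uniruled} if the geometric components of a model are not uniruled.
Finite extensions are non-uniruled.

\begin{theorem}[{see \cite{GHS} and \cite[IV.5, IV.6.10]{Kol96}}]\label{ghs}\leavevmode
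\begin{enumerate}[(a)]
\item Let $\Omega$ be algebraically closed.
A rationally connected variety over $\Omega(B)$ has a Zariski dense set of rational points.
\item Let $E/F$ be finitely generated and let $\tilde F$ be the algebraic closure of $F$ in $E$.
There is a unique field $\tilde F \subseteq E' \subseteq E$ such that $E/E'$ is rationally connected and $E'/F$ is non-uniruled.
Its formation commutes with extensions of $\tilde F$.
\end{enumerate}
\end{theorem}

The field $E'$ is the function field of the maximal rationally connected quotient.
We call it the \emph{MRC subfield} of $E/F$.

The next definition is the generic fibre of a \emph{pseudo-section} in the sense of \cite{GHMS}.

\begin{define}
A \emph{pseudo-point} of an affine scheme $\calX$ of finite type over $F$
is a closed subvariety of $\calX$, defined over $F$, which is rationally connected.
\end{define}

Rational points are pseudo-points.
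By Theorem~\ref{ghs}(a), a scheme over $\Omega(B)$ has a pseudo-point if and only if it has a rational point.

\begin{lemma}\label{pseudo}\leavevmode
\begin{enumerate}[(a)]
\item Let $k$ be algebraically closed, let $k'/k$ be any extension and let $X = (X_1,\dots,X_n)$ be variables.
If $\calX$ is defined over $k(X)$, then it has a pseudo-point over $k(X)$ if and only if it has one over $k'(X)$.
\item Let $F'/F$ be finite. An affine scheme over $F'$ has a pseudo-point if and only if its Weil restriction to $F$ has one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pseudo-points persist under field extensions.
Conversely, let $\calY$ be a pseudo-point over $k'(X)$.
We may assume that $k'$ is the function field of a $k$-variety $R$.
Spread out $\calY$ and a smooth projective model of it over a dense open set $U \subseteq \Aff^n \times R$.
Rational connectedness is an open condition in smooth projective families (see \cite[IV.3.11]{Kol96}),
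so after shrinking $U$ all fibres are rationally connected.
Choose $\tau \in R(k)$ such that $U$ meets $\Aff^n \times \{\tau\}$.
The fibre at the generic point of $\Aff^n \times \{\tau\}$ is a pseudo-point over $k(X)$.

(b) The Weil restriction of a pseudo-point is geometrically a product of its conjugates, hence a pseudo-point.
Conversely, over $F'$ the Weil restriction maps to the original scheme,
and the closure of the image of a pseudo-point is a pseudo-point.
\end{proof}

\begin{define}
Let $\Sigma(A,X,Y)$ be a system with coefficients in $\C$.
For $a \in \C^m$, view $\Sigma(a,X,Y)$ as equations in $Y$.
They define an affine scheme $\calX_a$ over $\C(X_1,\dots,X_n)$.
The \emph{pseudo-point locus} of $\Sigma$ is the set of all $a$ for which $\calX_a$ has a pseudo-point.
\end{define}

\subsection{Pseudo-effective divisors}

In this section the ground field is algebraically closed.
A divisor $D$ on a smooth projective variety is \emph{pseudo-effective}
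if $D + \varepsilon A$ is $\Q$-linearly equivalent to an effective divisor for every ample $A$ and every rational $\varepsilon > 0$.
For a morphism $\pi: V \to S$ we write $K_{V/S} = K_V - \pi^* K_S$.

\begin{prop}\label{positivity}
Let $\pi: V \to S$ be a surjective morphism of smooth projective varieties and let $H$ be a base point free divisor on $V$.
If $K_V + H$ is pseudo-effective on the components of the geometric generic fibre,
then $K_{V/S} + H$ is pseudo-effective.
\end{prop}

\begin{proof}
This is a standard form of weak positivity.
Using the Stein factorization and resolution of singularities, we find a birational morphism $V' \to V$
and a factorization $V' \to S' \to S$ with $V'$ and $S'$ smooth and projective.
Here $S' \to S$ is generically finite, $V' \to S'$ has connected fibres,
and its discriminant and the preimage of the discriminant have simple normal crossings.
Apply \cite[Theorem~3.4]{CP} to $V' \to S'$, with boundary half the sum of two general members of $|H|$.
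It follows that $K_{V'/S'} + H$ is pseudo-effective.
Now add the pullback of the effective divisor $K_{S'/S}$ and push forward to $V$.
\end{proof}

We will also use the criterion of Miyaoka and Mori (see \cite{MM}):
a normal projective variety is uniruled if a general point lies on a complete curve in the smooth locus
on which the canonical divisor has negative degree.

\begin{prop}\label{line}
Let $W$ be a smooth projective variety and $x: W \to \PP^1$ a surjective morphism.
Assume that the general fibre $H$ has no uniruled component.
If $K_W + H$ is not pseudo-effective, then there is a rational map $q: W \dashrightarrow Q$
such that $(x,q): W \dashrightarrow \PP^1 \times Q$ is birational.
\end{prop}

\begin{proof}
Let $\Delta$ be half the sum of two general fibres.
The pair $(W,\Delta)$ is klt and $K_W + \Delta$ is not pseudo-effective.
By \cite[Corollary~1.3.3]{BCHM} there are a birational contraction $W \dashrightarrow W'$ and a Mori fibre space $q: W' \to Q$.
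This means that $W'$ is normal and $\Q$-factorial, that $q$ has connected fibres of positive dimension and relative Picard number one,
and that $-(K_{W'} + H')$ is $q$-ample, where $H'$ is the pushforward of $H$.

Since the relative Picard number is one, effective divisors on $W'$ are $q$-nef.
Hence $-K_{W'}$ is $q$-ample and the general fibre $\Phi$ of $q$ is uniruled.
By our assumption on $H$, the function $x$ is not constant on $\Phi$.
So $(x,q)$ is dominant.

Suppose that $\dim \Phi \geq 2$.
Let $G \subset W'$ be the strict transform of a component of the general fibre $H$.
It dominates $Q$, because $(x,q)$ is dominant.
Since $H' - G$ is effective, $-(K_{W'} + G)$ is $q$-ample.
On the normalization $\nu: G^\nu \to G$, adjunction gives
$$
	\nu^*(K_{W'} + G) = K_{G^\nu} + D
$$
with $D$ effective (see \cite[Section~4.1]{Kol13}).
The general fibre of $G^\nu \to Q$ has positive dimension.
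General complete intersection curves in these fibres pass through a general point of $G^\nu$,
lie in the smooth locus and are not contained in $D$.
So $K_{G^\nu}$ has negative degree on them, and $G$ is uniruled.
This is a contradiction.

Therefore $\Phi \cong \PP^1$.
It avoids any given closed subset of codimension two in $W'$,
so $W' \dashrightarrow W$ is an isomorphism onto an open set near $\Phi$.
We get $\deg(x|_\Phi) = H' \cdot \Phi < -K_{W'} \cdot \Phi = 2$.
Hence $(x,q)$ is birational.
\end{proof}

\section{Generic rational functions}\label{sec-generic}

Throughout this section, $k \subseteq \Omega$ are algebraically closed fields.

\begin{define}
A tuple $f = (f_1,\dots,f_n) \in \Omega(U)^n$ is \emph{generic of degree $N$} over $k$
if $f_i = p_i/q_i$ for polynomials $p_i, q_i$ of degree $N$
whose $2n(N+1)$ coefficients are algebraically independent over $k$.
\end{define}

Our goal is the following theorem.

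\begin{theorem}\label{test}
Let $\Sigma(X,Y)$ be a system over $k$ in the variables $X_1,\dots,X_n$ and $Y_1,\dots,Y_r$,
and let $\calX$ be the scheme over $k(X)$ which it defines.
Let $f$ be generic of degree $N \geq r + 2g + 2$ over $k$.
Let $B$ be any curve over $\Omega$ of genus at most $g$, and let $u \in \Omega(B)$ be any non-constant function.
Then $\Sigma(f(u),Y)$ has a solution in $\Omega(B)$ if and only if $\calX$ has a pseudo-point.
\end{theorem}

We stress that $B$ and $u$ are allowed to depend on $f$.

For the rest of this section, write $L = \Omega(B)$ and $x_i = f_i(u)$, and let $e$ be the degree of $u: B \to \PP^1$.
The coefficients of $f$ remain algebraically independent over $k(u)$.
Looking at the constant terms of the $p_i$, we see that $u, x_1, \dots, x_n$ are algebraically independent over $k$.
Let $F = k(u,x_1,\dots,x_n)$. This is the function field of the $k$-variety $S = (\PP^1)^{n+1}$.

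\subsection{The height bound}

Let $F \subseteq E \subseteq L$, where $E/F$ is finitely generated of transcendence degree $\rho$.
Choose a smooth projective $k$-variety $V$ with function field $E$ such that $V \to S$ is a morphism.
Let $H_0, H_1, \dots, H_n$ be the pullbacks of a point of $\PP^1$ under $u, x_1, \dots, x_n$.

The inclusion $E \subseteq L$ defines a morphism of $k$-schemes $h: B \to V$
which sends the generic point to the generic point.
Hence every effective divisor on $V$ pulls back to an effective divisor on $B$.
It follows that
\begin{equation}\label{nonneg}
	\deg h^* D \geq 0 \qquad \text{for every pseudo-effective divisor $D$ on $V$.}
\end{equation}
We have $\deg h^* H_0 = e$ and $\deg h^* H_i = Ne$ for $i \geq 1$.

\begin{prop}\label{height}
$\deg h^* K_{V/S} \leq (\rho + 2)e + 2g - 2$.
\end{prop}

\begin{proof}
The generic fibre of $h^* T_V$ is the $L$-vector space $\Der_k(E,L)$, of dimension $n + 1 + \rho$.
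Extend the coefficients of $f$ to a transcendence basis $(t_j)$ of $\Omega/k$.
Together with $u$, this is a transcendence basis of $L/k$.
Therefore $\Der_k(E,L)$ is spanned by $\partial/\partial u$ and finitely many $\partial/\partial t_j$.
We include all the coefficients of $f$ among these $t_j$, and let $\frakd$ be the $\Omega$-span of these $\partial/\partial t_j$.
The elements of $\frakd$ preserve $\Omega$ and kill $u$.

On the projective line over $\Omega$ with coordinate $u$, consider the map
$$
	\frakd \otimes \calO \to \calO(2N)^n, \qquad
	D \mapsto \big(q_i \, Dp_i - p_i \, Dq_i\big)_i = \big(q_i^2 \, D x_i\big)_i .
$$
Since $p_i$ and $q_i$ are coprime of degree $N$, it is surjective on global sections, hence surjective.
Its kernel $M$ therefore satisfies $H^1(M) = 0$.
So $M$ is a direct sum of line bundles of degree at least $-1$.

The generic fibre of $u^* M$ consists of the elements of $\frakd \otimes_\Omega L$ which kill $x_1,\dots,x_n$.
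It maps onto $\Der_F(E,L)$.
Choose summands $M_1,\dots,M_\rho$ of $M$ whose generators map to a basis of $\Der_F(E,L)$.
We define a rational map of line bundles on $B$:
\begin{equation}\label{wedge}
	T_B \otimes u^*\big(\calO(2Nn) \otimes M_1 \otimes \dots \otimes M_\rho\big)
	\dashrightarrow h^* \calO(-K_V).
\end{equation}
Let $b \in B$ be a closed point with local parameter $z$.
Near $b$, lift a basis of $u^*\calO(2N)^n$ to sections $\delta_1,\dots,\delta_n$ of $\frakd \otimes \calO_B$
and choose generators $\mu_j$ of $u^* M_j$.
The corresponding generator on the left of \eqref{wedge} is sent to
\begin{equation}\label{wedge2}
	\frac{d}{dz} \wedge \delta_1 \wedge \dots \wedge \delta_n \wedge \mu_1 \wedge \dots \wedge \mu_\rho .
\end{equation}
This does not depend on the lifts, since the image of $u^* M$ is generically spanned by the $\mu_j$.
It is non-zero, as one sees by applying the derivations first to $u$ and then to the $x_i$.

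We claim that \eqref{wedge2} is regular at $b$.
For $D \in \frakd$, let $D_z$ be the derivation of $L$ which agrees with $D$ on $\Omega$ and kills $z$.
It acts coefficientwise on $\Omega[[z]]$, so it preserves the local ring of $b$.
Hence it gives a section of $h^* T_V$ which is regular at $b$.
The same is true for $d/dz$.
Now $D = D_z + (Dz)\, d/dz$, and the multiples of $d/dz$ disappear in the product \eqref{wedge2}.
This proves the claim.

So \eqref{wedge} is a non-zero morphism of line bundles, and
$$
	-\deg h^* K_V \geq 2 - 2g + (2Nn - \rho)e .
$$
The pullback of $-K_S$ to $V$ is $2(H_0 + \dots + H_n)$, which has degree $2e + 2Nne$ on $B$.
Subtracting gives the result.
\end{proof}

\subsection{Splitting off the variables}

\begin{prop}\label{split}
With notations as above, assume that $E/F$ is non-uniruled and that $N \geq \rho + 2g + 2$.
Then $E = k'(x_1,\dots,x_n)$ for some field $k' \supseteq k(u)$ over which $x_1,\dots,x_n$ are algebraically independent.
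\end{prop}

\begin{proof}
We use induction on $n$. For $n = 0$, take $k' = E$.
Let $n \geq 1$ and $F' = k(u,x_1,\dots,x_{n-1})$, the function field of $S' = (\PP^1)^n$.
We have $K_{V/S'} + H_n = K_{V/S} - H_n$.
By Proposition~\ref{height},
$$
	\deg h^*(K_{V/S'} + H_n) \leq (\rho + 2 - N)e + 2g - 2 \leq -2ge + 2g - 2 < 0 .
$$
So $K_{V/S'} + H_n$ is not pseudo-effective, by \eqref{nonneg}.
Let $W$ be a component of the geometric generic fibre of $V \to S'$; all components are conjugate.
By Proposition~\ref{positivity}, $K_W + H_n$ is not pseudo-effective.

The geometric generic fibre of $x_n: W \to \PP^1$ has no uniruled component, because $E/F$ is non-uniruled.
Uniruledness is deformation invariant (see \cite[IV.1.10]{Kol96}), so the same holds for the general fibre.
By Proposition~\ref{line}, there is a birational map $(x_n,q): W \dashrightarrow \PP^1 \times Q$.
The variety $Q$ is birational to a general fibre of $x_n$, so it is not uniruled.
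Hence $q$ is the maximal rationally connected quotient of $W$.

Let $E'$ be the MRC subfield of $E/F'$.
Then $x_n$ is transcendental over $E'$ and $E = E'(x_n)$,
because we have just shown this after extending the ground field to $\bar{F'}$.
The extension $E'/F'$ is non-uniruled of transcendence degree $\rho$,
so we can apply the induction hypothesis to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
Identify $k(X)$ with the subfield $k(x_1,\dots,x_n)$ of $L$.
A pseudo-point of $\calX$ gives a rationally connected variety over $L$,
which has an $L$-point by Theorem~\ref{ghs}(a).

Conversely, let $y \in L^r$ be a solution and let $E$ be the MRC subfield of $F(y)/F$.
The locus of $y$ over $E$ is a closed subvariety of $\calX_E$ with function field $F(y)$.
It is therefore a pseudo-point over $E$.
The extension $E/F$ is non-uniruled of transcendence degree at most $r$,
so $E = k'(x_1,\dots,x_n)$ as in Proposition~\ref{split}.
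By Lemma~\ref{pseudo}(a), $\calX$ has a pseudo-point over $k(X)$.
\end{proof}

\section{First version of the Main Theorem}

\begin{mtheorem}\label{main1}
Let $B$ be a complex curve and let $S \subseteq \C^m$. The following are equivalent:
\begin{enumerate}[(i)]
\item $S$ is diophantine over $\C(Z)$.
\item $S$ is diophantine over $\C(B)$.
\item $S$ is geometrically diophantine over $\C(B)$.
\item $S$ is a pseudo-point locus.
\end{enumerate}
\end{mtheorem}

In particular, conditions (ii) and (iii) do not depend on $B$.
The proof takes up the rest of this section.

\subsection{Going down to $\C(Z)$}\label{sec-down}

Choose a non-constant function $Z \in \C(B)$.
Weil restriction to $\C(Z)$ shows that (ii) implies (i).

Next we show that (iii) implies (i).
The subfields $L_1 = \C(Z^2)$ and $L_2 = \C((Z-1)^2)$ intersect in $\C$,
since an element of both is invariant under $Z \mapsto Z + 2$.
So $U \notin \C$ is equivalent to ``$U \notin L_1$ or $U \notin L_2$''.
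Take a basis of $\C(B)$ over $L_i$ starting with $1$, and let $U_1,\dots,U_d$ be the coordinates of $U$.
Then $U \notin L_i$ if and only if $U_2 W_2 + \dots + U_d W_d = 1$ has a solution in $L_i$.
After Weil restriction, each of the two alternatives becomes a system over a field which is isomorphic to $\C(Z)$ over $\C$.
We take the disjunction of these two systems.

Finally, (i) implies (iv): clear denominators, rename $Z$ as $X_1$ and apply Theorem~\ref{ghs}(a).

\subsection{Defining a pseudo-point locus}\label{sec-up}

No fixed $f$ is generic for all values of the parameter $a$, so we use several.

\begin{lemma}\label{blocks}
Let $c^{(1)},\dots,c^{(s)}$ be tuples whose entries, taken together, are algebraically independent over a field $k_0$.
Let $a$ be an $m$-tuple.
Then at most $m$ of the tuples $c^{(j)}$ are algebraically dependent over $k_0(a)$.
\end{lemma}

\begin{proof}
Suppose that $m+1$ of them are, and that these have $\ell$ entries in total.
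Then these entries have transcendence degree at most $\ell - m - 1$ over $k_0(a)$,
hence at most $\ell - 1$ over $k_0$. This is a contradiction.
\end{proof}

Now let $S$ be the pseudo-point locus of $\Sigma(A,X,Y)$, where $Y$ has length $r$.
Let $k_0$ be the field generated by the coefficients of $\Sigma$ and let $g$ be the genus of $B$.
Choose $n$-tuples $f^{(1)},\dots,f^{(2m+1)}$ of rational functions
which together form a generic tuple of degree $r + 2g + 2$ over $\bar k_0$.
Consider the condition
\begin{equation}\label{majority}
	\text{at least $m+1$ of the $2m+1$ systems } \Sigma\big(A, f^{(j)}(U), Y^{(j)}\big) \text{ are satisfied.}
\end{equation}
After clearing denominators, it is a system with coefficients in $\C$.

Let $a \in \C^m$ and let $u \in \C(B)$ be non-constant.
Let $k$ be the algebraic closure of $k_0(a)$.
By Lemma~\ref{blocks}, there are at least $m+1$ indices $j$ such that $f^{(j)}$ is generic over $k$.
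For each of them, Theorem~\ref{test} and Lemma~\ref{pseudo}(a) show that
$\Sigma(a, f^{(j)}(u), Y)$ has a solution in $\C(B)$ if and only if $a \in S$.
So, for $A = a$ and $U = u$, condition \eqref{majority} can be satisfied if and only if $a \in S$.

Leaving $U$ as an unknown gives (iii), and substituting $U = Z$ gives (ii).
This finishes the proof of Main Theorem~\ref{main1}. \qed

\section{Second version of the Main Theorem}

Fix a complex curve $B$.
Choose algebraically independent numbers $c_1, c_2, \ldots \in \C$
such that $B$ is defined over the algebraic closure $\C_0$ of $\Q(c_1,c_2,\ldots)$.
We present $\C_0$ in the usual way, as the union of the computable fields $\overline{\Q(c_1,\dots,c_i)}$.

\begin{mtheorem}\label{main2}
The following decision problems are many-one equivalent:
\begin{enumerate}[(i)]
\item Given a system over $\C_0(Z)$, does it have a solution in $\C(Z)$?
\item Given a system over $\C_0(B)$, does it have a solution in $\C(B)$?
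\item Given a system over $\C_0$, does it have a solution in $\C(B)$ whose first coordinate is not constant?
\item Given $n$ and an affine scheme over $\C_0(X_1,\dots,X_n)$, does it have a pseudo-point over $\C(X_1,\dots,X_n)$?
\end{enumerate}
\end{mtheorem}

\begin{proof}
We use the constructions of the previous section with $m = 0$.
In Section~\ref{sec-down}, choose $Z$ and the bases in $\C_0(B)$ once and for all.
This gives computable reductions from (ii) and (iii) to (i), and from (i) to (iv).
In Section~\ref{sec-up}, we first find an $i$ such that the input is defined over $\overline{\Q(c_1,\dots,c_i)}$.
Then we take $c_{i+1}, c_{i+2}, \ldots$ as the coefficients of $f$.
This reduces (iv) to (ii) and to (iii).
\end{proof}

For $B = \PP^1$, problem (iii) asks whether a given complex affine variety
contains a rational curve on which a given function is not constant.

\section{Coefficient field}\label{sec-coeff}

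It is customary to ask for undecidability with a finitely generated field of coefficients.
The number of transcendental constants used above depends only on the number of variables and on $g$.
This gives the following.

\begin{prop}\label{bounded}
Suppose that one of the four problems in Main Theorem~\ref{main2} is undecidable
for inputs with a bounded number of variables and coefficients in a fixed finitely generated field.
Then the same holds for the other three, with another bound and another finitely generated field.
\end{prop}

\begin{proof}
In each reduction, the number of variables in the output is bounded in terms of the number in the input.
The reductions of Section~\ref{sec-down} need only a field of definition for $B$, $Z$ and the bases.
The reduction of Section~\ref{sec-up} needs $2n(r + 2g + 3)$ new transcendental constants.
When $n$ and $r$ are bounded, the same constants can be used for all inputs.
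\end{proof}

Recall that a \emph{diophantine model} of $\Z$ over a field $L$ is an injection $\phi: \Z \to L^d$
under which $\Z$ and the graphs of addition and multiplication have diophantine images.

\begin{cor}\label{model}
Suppose that $\Z$ has a diophantine model over the function field of one complex curve.
Then, for every complex curve $B$, problems (ii) and (iii) are undecidable with coefficients in some finitely generated field.
\end{cor}

\begin{proof}
Let $\phi$ be a model over $\C(B_0)$, with coefficients in $k_0(B_0)$ for a finitely generated field $k_0$.
Each $\phi(\ell)$ is the unique tuple satisfying an existential condition which can be computed from $\ell$.
So it is fixed by $\Aut(\C/k_0)$ and has coordinates in $k_0(B_0)$.
By the Nullstellensatz, the condition can be satisfied in $\bar k_0(B_0)$, so we can compute $\phi(\ell)$ by searching.

By Matiyasevich's theorem, there is a single polynomial $P$
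such that the solvability of $P(\ell, Y) = 0$ in integers is an undecidable property of $\ell$.
Translate this equation through $\phi$, using the coordinates of $\phi(\ell)$ as coefficients.
The number of unknowns does not depend on $\ell$.
Now apply Proposition~\ref{bounded}, first to $B_0$ and then to $B$.
\end{proof}

\begin{remark}
We do not know how to avoid transcendental constants.
In particular, undecidability of (ii), (iii) or (iv) would not by itself give undecidability for $\C(Z)$ with coefficients in $\Q(Z)$.
\end{remark}

\section{Function fields over valued fields}

If the constant field has a suitable henselian valuation, we can settle the analogue of problem (iii).

\begin{theorem}\label{valued}
Let $K$ be a field of infinite transcendence degree over $\Q$, with a henselian valuation $v: K^* \to \Gamma$.
Assume that the residue field has characteristic zero and that the value group $\Gamma$ has a least positive element.
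Let $B$ be a curve over $K$.
Then there is a finitely generated subfield $K_0 \subseteq K$ such that no algorithm decides
whether a system over $K_0$ has a solution in $K(B)$ whose first coordinate is not in $K$.
\end{theorem}

This applies to $K = \kappa((T))$ for every field $\kappa$ of characteristic zero.

Let $g$ be the genus of $B$ and choose $T \in K$ of least positive valuation.
Define
$$
	J = \{x \in K \mid 2v(x) > v(T)\}.
$$
This is an ideal of the valuation ring, with $T \in J$ and $J \cap \Q = \{0\}$.
Since $v(T) \notin 2\Gamma$, Hensel's Lemma shows that an element $x \in K$ lies in $J$
if and only if $1 + x^2/T$ is a square in $K$, or equivalently in $K(B)$.
Below, ``$x \in J$'' abbreviates this condition.

\subsection{Tate curves}

For $s \neq 0$ with $v(s) > 0$, consider the elliptic curve
$$
	E_s: \quad Y^2 = G_s(X) = X^3 + \frac{X^2}{4} - \frac{s}{1 - 1728 s}(36X + 1).
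$$
It has $j$-invariant $1/s$ and split multiplicative reduction.
Over a complete discretely valued field it is the Tate curve with parameter $q(s) = s + 744 s^2 + \cdots$.
Two Tate curves are isogenous if and only if their parameters have a common positive power,
and the isogenies are then defined over the ground field (see \cite{Tat}).

As in Denef's method (see \cite{Den}), we look at the twisted equation
\begin{equation}\label{twist}
	G_\sigma(x)\, Y^2 = G_s(X), \qquad Y \neq 0 .
\end{equation}
A solution in rational functions of $x$ gives a non-constant map $(x,y) \mapsto (X, Yy)$ from $E_\sigma$ to $E_s$.
Conversely, every isogeny has this form.
Since \eqref{twist} is a curve of genus one, its pseudo-points are its rational points.
Written as a system, it has three unknowns.

\subsection{The integers}

Let $(f_1,f_2) \in K(U)^2$ be generic of degree $2g + 5$ over $\overline{\Q(T)}$.
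Let $K_0$ be generated by $T$ and the coefficients of $f_1$ and $f_2$.
Put $\sigma_1 = T$ and $\sigma_2 = T + T^2$.
Let $\Theta(U,z)$ be the system over $K_0$ which says that there exist non-zero $s_1, s_2$ such that:
\begin{enumerate}[(a)]
\item $1 + s_1^{2g+3}$ and $1 + s_2^{2g+3}$ are squares.
\item $s_2 = s_1(1 + Tz)$, $\;Tz \in J$ and $s_1/T^2 \in J$.
\item For $i,j \in \{1,2\}$, equation \eqref{twist} has a solution with $\sigma = \sigma_i$, $s = s_i$ and $x = f_j(U)$.
\end{enumerate}

\begin{lemma}\label{theta}
Let $u \in K(B) \setminus K$.
If $\Theta(u,z)$ has a solution in $K(B)$, then $z \in \ell + J$ for some integer $\ell \geq 3$.
Every integer $\ell \geq 3$ occurs in this way.
\end{lemma}

\begin{proof}
By (a), the $s_i$ are coordinates of points on a curve of genus $g+1$, so they lie in $K$.
By (b), we have $z \in K$ and $v(s_1) = v(s_2) > 2v(T)$.

Fix $i$.
By Lemma~\ref{blocks}, one of the $f_j$ is generic over the algebraic closure of $\Q(T,s_i)$.
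Apply Theorem~\ref{test} with $\Omega = \bar K$ to condition (c).
We find that $E_{s_i}$ is isogenous to $E_{\sigma_i}$ over $\bar K$.

In particular, $s_1$ and $s_2$ are algebraic over $\Q(T)$.
The restriction of $v$ to $\Q(T)$ is the $T$-adic valuation.
So we can embed $\Q(T,s_1,s_2)$ as a valued field in the Puiseux series over $\bar\Q$.
There we have
$$
	q(\sigma_1) = T\big(1 + 744\,T + O(T^2)\big), \qquad q(\sigma_2) = T\big(1 + 745\,T + O(T^2)\big),
$$
and $q(s_i) = \zeta_i\, q(\sigma_i)^{\ell_i}$ for roots of unity $\zeta_i$ and rational numbers $\ell_i > 2$.
We also have $s_i = q(s_i)(1 + O(T^2))$.
Since $s_2/s_1$ has residue $1$, we get $\ell_1 = \ell_2$ and $\zeta_1 = \zeta_2$.
Writing $\ell$ for the common exponent,
$$
	s_2/s_1 = 1 + \ell\, T + O(T^2).
$$
So $z \in \ell + J$.
Finally, $\ell\, v(T) = v(s_1) \in \Gamma$ and $v(T)$ is the least positive element, so $\ell$ is an integer.

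Conversely, let $\ell \geq 3$ and define $s_i \in \Q((T))$ by $q(s_i) = q(\sigma_i)^\ell$.
There are isogenies $E_{\sigma_i} \to E_{s_i}$ over $\Q((T))$.
The $s_i$ and the coefficients of these isogenies are algebraic over $\Q(T)$.
Hence they lie in the henselisation of $\Q(T)$, which embeds in $K$.
The isogenies give (c), Hensel's Lemma gives (a), and the computation above gives (b) with $z \in \ell + J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{valued}]
Let $P \in \Z[A_1,\dots,A_d]$ and consider the system
$$
	\Theta(U,z_1), \quad \dots, \quad \Theta(U,z_d), \qquad P(z_1 - 3, \dots, z_d - 3) \in J .
$$
By Lemma~\ref{theta} and the fact that $J \cap \Q = \{0\}$,
it has a solution in $K(B)$ with $U \notin K$ if and only if $P$ has a zero in $\N^d$.
The latter is undecidable.
\end{proof}

\begin{remark}
Suppose that $\Gamma$ is merely not $2$-divisible, as in \cite{Dem}, and take any $T$ with $0 < v(T) \notin 2\Gamma$.
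The proof of Lemma~\ref{theta} then gives a positive rational number $\ell$, and all integers $\ell \geq 3$ still occur.
So the quotients $(z_1 - z_2)/z_3$ represent exactly $\Q$ modulo $J$.
In this generality, Theorem~\ref{valued} follows from the negative answer to HTP for $\Q$ in the recent preprints \cite{OAI,BB}.
\end{remark}

\section{Examples}

\begin{example}
For $K = \C((T))$ we can take the coefficients of $f_1$ and $f_2$ in $\C$.
Then $K_0$ is generated by $T$ and finitely many complex numbers.
The first-order theory of $\C((T))$ with these constants is decidable (see \cite{AK}).
So the undecidability in Theorem~\ref{valued} is not caused by the choice of coefficients.
\end{example}

\begin{example}
The following are equivalent:
$\Z$ is diophantine over the function field of some complex curve;
$\Z$ is diophantine over the function field of every complex curve;
there is a complex affine algebraic set with two regular functions $a$ and $u$
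such that the fibre $a = \alpha$ contains a rational curve with $u$ non-constant precisely when $\alpha \in \Z$.
\end{example}

\begin{proof}
Apply Main Theorem~\ref{main1} to $S = \Z$. The last condition is (iii) for $B = \PP^1$.
\end{proof}

The next example concerns function fields of higher dimension, for which HTP is known to be undecidable.
It shows that a proof of this fact using only varieties without rational curves would also settle the case of $\C(Z)$.

\begin{example}
Let $F$ be the function field of a complex variety of any dimension, defined over $\C_0$.
Consider affine varieties over $F$, also defined over $\C_0$, which contain no rational curve over $\bar F$.
The existence of an $F$-point on such a variety reduces to problem (i) of Main Theorem~\ref{main2}.
\end{example}

\begin{proof}
Take the Weil restriction to a subfield $\C(X_1,\dots,X_n)$ of finite index.
Geometrically it is a product of conjugates of the given variety, so it contains no rational curve.
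Hence its pseudo-points are its rational points, and we have an instance of problem (iv).
\end{proof}

The sets of constants defined in \cite{Sca,DF} come from isogenies of elliptic curves.
Pseudo-points give diophantine sets of a different kind.

\begin{example}
For $a \in \C^4$, let
$$
	P_a = a_1(x^6 + y^6 + z^6) + a_2(x^3y^3 + y^3z^3 + z^3x^3) + a_3\, xyz(x^3 + y^3 + z^3) + a_4\, x^2y^2z^2 .
$$
When this sextic is smooth, the double plane $X_a: w^2 = P_a$ is a K3 surface.
Let $\zeta$ be a primitive cube root of unity.
The group $G = (\Z/3)^2$ acts on $X_a$, fixing $w$, through the cyclic permutation of $x,y,z$ and through $(x,y,z) \mapsto (x,\zeta y,\zeta^2 z)$.
Consider the pairs $(a,b)$ with smooth sextics for which there is a $G$-equivariant dominant rational map $X_a \dashrightarrow X_b$.
They form a diophantine set over every $\C(B)$.
\end{example}

\begin{proof}
The group $G$ has no fixed point on $X_b$, and each non-trivial element has only finitely many.
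Since $G$ does not embed in $\mathrm{PGL}_2(\C)$, there is no $G$-stable rational curve on $X_b$.
A curve dominated by a K3 surface is rational.
So every equivariant rational map $X_a \dashrightarrow X_b$ is dominant.

Let $F = \C(\PP^2)^G$ and $F_a = \C(X_a)^G = F\big(\sqrt{P_a/(xyz)^2}\,\big)$.
Let $\calY_b$ be the twist of the affine part $xyz \neq 0$ of $X_b$ by the $G$-extension $\C(\PP^2)/F$.
Its $F_a$-points are the equivariant rational maps $X_a \dashrightarrow X_b$.

Since $X_b$ is not uniruled, a pseudo-point of $\calY_b$ over $F_a$ of positive dimension
would be geometrically a rational curve on $X_b$ which is defined over $\C$.
As it descends to the twist, it would be $G$-stable, which is impossible.
So all pseudo-points are rational points.

Now take the Weil restriction from $F_a$ to a fixed rational subfield of finite index in $F$.
Its equations are polynomial in $a$ and $b$, and smoothness of the sextics is an inequation in $a$ and $b$.
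By Lemma~\ref{pseudo}(b), our set is a pseudo-point locus, so Main Theorem~\ref{main1} applies.
\end{proof}

\begin{thebibliography}{GHMS}

\bibitem[AK]{AK} J.~Ax and S.~Kochen,
\emph{Diophantine problems over local fields III}, Ann. of Math. \textbf{83} (1966), 437--456.

\bibitem[BB]{BB} M.~Bhargava and A.~Burungale,
\emph{Hilbert's tenth problem over number fields}, arXiv:2612.08971.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~M\textsuperscript{c}Kernan,
\emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BDD]{BDD} K.~J.~Becher, N.~Daans and P.~Dittmann,
\emph{Uniform existential definitions of valuations in function fields in one variable}, arXiv:2311.06044.

\bibitem[Cle]{Cle} H.~Clemens,
\emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 629--636.

\bibitem[CP]{CP} F.~Campana and M.~P\u{a}un,
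\emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles},
Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem[Dem]{Dem} J.~Demeyer,
\emph{Hilbert's Tenth Problem for function fields over valued fields in characteristic zero}, arXiv:0902.0247.

\bibitem[Den]{Den} J.~Denef,
\emph{The Diophantine problem for polynomial rings and fields of rational functions},
Trans. Amer. Math. Soc. \textbf{242} (1978), 391--399.

\bibitem[DF]{DF} S.~Dembner and C.~Franklin,
\emph{$\C(t)$ has the strict order property}, arXiv:2611.30227.

\bibitem[Ein]{Ein} L.~Ein,
\emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem[Eis1]{Eis1} K.~Eisentr\"ager,
\emph{Hilbert's Tenth Problem for function fields of varieties over $\C$}, Int. Math. Res. Not. (2004), 3191--3205.

\bibitem[Eis2]{Eis2} K.~Eisentr\"ager,
\emph{Hilbert's Tenth Problem for function fields of varieties over number fields and $p$-adic fields},
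J. Algebra \textbf{310} (2007), 775--792.

\bibitem[Feh]{Feh} A.~Fehm,
\emph{Existential definability in $\mathbb{F}_p(t)$}, arXiv:2612.11560.

\bibitem[GHMS]{GHMS} T.~Graber, J.~Harris, B.~Mazur and J.~Starr,
\emph{Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 671--692.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris and J.~Starr,
\emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[Kol96]{Kol96} J.~Koll\'ar,
\emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol08]{Kol08} J.~Koll\'ar,
\emph{Diophantine subsets of function fields of curves}, Algebra Number Theory \textbf{2} (2008), 299--311.

\bibitem[Kol13]{Kol13} J.~Koll\'ar,
\emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[KR1]{KR1} K.~H.~Kim and F.~W.~Roush,
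\emph{Diophantine undecidability of $\C(t_1,t_2)$}, J. Algebra \textbf{150} (1992), 35--44.

\bibitem[KR2]{KR2} K.~H.~Kim and F.~W.~Roush,
\emph{Diophantine unsolvability over $p$-adic function fields}, J. Algebra \textbf{176} (1995), 83--110.

\bibitem[Mat]{Mat} Yu.~Matiyasevich,
\emph{The Diophantineness of enumerable sets}, Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem[MB]{MB} L.~Moret-Bailly,
\emph{Elliptic curves and Hilbert's tenth problem for algebraic function fields over real and $p$-adic fields},
J. Reine Angew. Math. \textbf{587} (2005), 77--143.

\bibitem[MM]{MM} Y.~Miyaoka and S.~Mori,
\emph{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem[OAI]{OAI} OpenAI,
\emph{Hilbert's tenth problem over the rational numbers}, preprint, 2026, github.com/openai/math.

\bibitem[PZ]{PZ} T.~Pheidas and K.~Zahidi,
\emph{Undecidable existential theories of polynomial rings and function fields}, Comm. Algebra \textbf{27} (1999), 4993--5010.

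\bibitem[Sca]{Sca} T.~Scanlon,
\emph{Decidability of some complicated structures definable in $\C(t)$}, arXiv:2508.17485.

\bibitem[Tat]{Tat} J.~Tate,
\emph{A review of non-Archimedean elliptic functions},
in: Elliptic curves, modular forms and Fermat's last theorem, International Press, 1995, 162--184.

\end{thebibliography}

\end{document}
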